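\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{url,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\pa}{\mathrm{pa}}
\newcommand{\dto}{\dashrightarrow}
\newcommand{\E}{\mathbb E}

\title{The strength of Bell's theorem can be read off the causal graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
{\bf Abstract.} Gill obtained the Bell-CHSH inequalities from one directed acyclic graph (DAG). I consider all DAGs, with any number of settings, outcomes and hidden nodes, and determine exactly which of them imply a linear Bell inequality that quantum mechanics violates. These are also the graphs having a Bell test that remains valid when the apparatus has memory. The criterion is the presence of a cycle in an auxiliary graph, and is decidable in polynomial time. The same auxiliary graph tells whether the supremum of the ratio of quantum to classical value is $1$, is finite and at least $e/(e-1)$, or is infinite. For the instrumental variable graph, and an infinite family containing it, the supremum is exactly $e/(e-1)$. Whenever a violation is possible, there is a game that quantum mechanics wins with certainty and classical models do not.
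\end{quote}

The aim of this note is to decide which causal graphs have a Bell theorem, and how strong it can be. Gill \cite{Gill} showed that the DAG of a two-party Bell experiment implies the CHSH inequalities, whatever hidden variables the source and the detectors contain. Henson, Lal and Pusey \cite{HLP} asked which other DAGs separate classical from quantum correlations, and gave a necessary condition. Separations are known for particular graphs, such as the triangle \cite{Fritz} and the instrumental graph \cite{Chaves,VH}. Khanna, Pusey and Colbeck \cite{KPC} settled the last open case with at most six nodes. Sachs et al.\ \cite{Sachs} give graphical conditions sufficient for classical inequality constraints.

I will answer the question for graphs of every size, for inequalities which, like CHSH, are \emph{linear} in the probabilities of the outcomes given the settings. This is the relevant class if the trials are not assumed independent and identically distributed. Linear inequalities survive memory effects \cite{BCHKP,Gill03}, whereas Weilenmann, Budroni and Navascu\'es \cite{WBN} showed that membership tests for non-convex models do not. As to the size of violations, they are known to be unbounded in Bell's own graph \cite{Junge}. In the instrumental graph, Bonet's inequality gives the ratio $(3+\sqrt2)/4\approx1.10$ \cite{Chaves,VH}. The supremum there turns out to be $e/(e-1)\approx1.58$.

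\bigskip

One trial of an experiment is described by a finite DAG $G$ whose nodes are \emph{settings}, \emph{outcomes} and \emph{hidden} nodes. Settings have no parents. The experimenter draws them from any joint distribution, independently of everything hidden. Hidden nodes may occur anywhere. Settings and outcomes are observed, and take values in finite alphabets which we are free to choose. Let $O$ be the set of outcomes and $n=|O|\ge1$. For an assignment $x$ of values to all observed nodes, $P(x)$ denotes the probability of its outcomes given its settings. I call $P$ a \emph{behaviour}.

A \emph{hidden path} is a directed path all of whose interior nodes, if any, are hidden. For observed $u$ and $v$, draw a \emph{solid arrow} $u\to v$ if there is a hidden path from $u$ to $v$. Solid arrows form no cycle. Unless stated otherwise, parents are taken with respect to them, and $\pa(A)$ is the set of parents of members of $A$. For distinct outcomes, write $u\sim v$ if some hidden node has hidden paths to both. A set of outcomes is \emph{connected} if it is connected under $\sim$.

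In a classical model we may, as in \cite{Gill}, gather all sources of randomness into one variable $\Lambda$, independent of the settings, so that
$$x_v=f_v(x_{\pa(v)},\Lambda),\qquad v\in O.$$
Fixing $\Lambda$ gives a deterministic \emph{strategy}, and every strategy is itself a classical model. Hence a linear inequality holds for all classical models exactly when it holds on the set $\mathcal L$ of mixtures of strategies.

In a quantum model \cite{HLP}, each arrow of $G$ leaving a hidden node carries a finite-dimensional quantum system. Hidden nodes apply channels and outcomes make measurements, both depending on the values of their observed parents in $G$. Suppose we interrupt the arrows leaving each observed node $v$ and feed them a prescribed value $y_v$, as is done in \cite{VH} for the instrumental graph. Let $T_A(x\mid y)$ be the probability that the outcomes in $A\subseteq O$ then take the values $x_A$. We have $P(x)=T_O(x\mid x)$, and
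\begin{itemize}
\item[(T1)] $T_A(x\mid y)$ depends on $y$ only through $y_{\pa(A)}$;
\item[(T2)] $T_{A\cup B}=T_AT_B$ if $A,B$ are disjoint and no $\sim$ joins them.
\end{itemize}
Indeed, summing over the outcomes outside $A$ removes their measurements and every channel without a hidden path to $A$. In (T2), what remains is two disjoint circuits.

Any linear inequality can be written with weights $W(x)\ge0$, after adding a constant. Put $W(P)=\sum_xW(x)P(x)$, and define the \emph{Bell ratio}
$$\beta(G)=\sup\frac{W(P)}{\max_{L\in\mathcal L}W(L)},$$
the supremum being over alphabets, non-zero weights $W\ge0$, and quantum behaviours $P$. A \emph{game} is the special case in which $W(P)$ is the probability of a winning event under a given distribution of the settings.

Now for the auxiliary graph. Call a set of observed nodes \emph{closed} if it contains every outcome whose parents all belong to it. For an outcome $v$, let $K(v)$ be the smallest closed set containing $\pa(v)$. These are the variables which $v$ can compute once the strategy is fixed. For outcomes $u,v$ write $u\preceq v$ if $\pa(u)\subseteq K(v)$, or equivalently $K(u)\subseteq K(v)$. This is a preorder, and
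\begin{equation}\label{K}
K(v)=\pa(v)\cup\{w\in O:w\preceq v\},
\end{equation}
because the right-hand side is contained in $K(v)$ and is therefore closed. Draw a \emph{dashed arrow}
\begin{center}
$v\dto u$ \ if $u\not\preceq v$ and some $\sim$-path from $v$ to $u$ has all interior nodes $\preceq v$.
\end{center}
Let $G^*$ be the graph of all solid and dashed arrows. It is computable in polynomial time, by one closure and one graph search for each outcome.

\begin{theorem}\label{main}
Every DAG $G$ falls under exactly one of the following cases.
\begin{itemize}
\item[(a)] $G^*$ has no directed cycle. Then every quantum behaviour lies in $\mathcal L$, and $\beta(G)=1$.
\item[(b)] $G^*$ has a directed cycle, but none of the form $u\dto v\dto u$. Then
$$\frac e{e-1}\le\beta(G)\le(en)^n.$$
\item[(c)] $G^*$ has a cycle $u\dto v\dto u$. Then $\beta(G)=\infty$.
\end{itemize}
In cases (b) and (c), for every $\varepsilon>0$ there is a game which a quantum model wins with certainty, and which classical models win with probability at most $1-1/e+\varepsilon$ and $\varepsilon$ respectively. Statement (a) and the upper bound in (b) hold for all behaviours satisfying (T1) and (T2), quantum or not.
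\end{theorem}

The \emph{ring} $G_m$ has one setting $Z$ and outcomes $U_j,V_j$, with $j$ taken modulo $m$. Its arrows are $Z\to U_j\to V_{j+1}$, and each pair $U_j,V_j$ has its own hidden common parent. The ring $G_1$ is the instrumental graph.

\begin{theorem}\label{ring}
For every $m\ge1$, $\beta(G_m)=e/(e-1)$. The supremum is the same if all behaviours satisfying (T1) and (T2) are allowed.
\end{theorem}

Here are some examples, with settings $A,B,Z$. The first is the graph of \cite{Gill}.
\begin{center}
\begin{tabular}{lll}
Graph & Cycle in $G^*$ & Case\\ \hline
$A\to X$, \ $B\to Y$, \ $X\sim Y$ & $X\dto Y\dto X$ & (c)\\
\quad the same with $X\to Y$ & $X\dto Y\dto X$ & (c)\\
\quad the same with $A\to Y$ instead & none & (a)\\
$Z\to U\to V$, \ $U\sim V$ & $V\dto U\to V$ & (b)\\
$Z\to U\to V$, \ $Z\to U'$, \ $U\sim U'\sim V$ & none & (a)\\
\quad the same with $U'\to U$ & $V\dto U'\to U\to V$ & (b)
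\end{tabular}
\end{center}

\bigskip

I begin the proofs with two facts about the preorder. A \emph{greatest} element of a set is one which is $\succeq$ all its members; it need not be unique.

\begin{lemma}\label{alt}
Exactly one of the following holds.
\begin{itemize}
\item[(i)] Some $\sim$-path has incomparable ends $u,v$, and all its interior nodes are $\preceq$ both ends. Then $u\dto v\dto u$.
\item[(ii)] Every non-empty connected set has a greatest element. Then $v\dto u$ implies $K(v)\subsetneq K(u)$, so the dashed arrows form no cycle.
\end{itemize}
\end{lemma}

\begin{proof}
Assume every non-empty connected set has a greatest element, and let $g$ be one for a path witnessing $v\dto u$. If $g\ne u$ then $u\preceq g\preceq v$, which is false. So $v\preceq u$, and the inclusion is strict. In particular (i) fails.

Otherwise take a minimal non-empty connected set $C$ with no greatest element. Let $u,v$ be two leaves of a spanning tree of $C$. Then $C\setminus\{v\}$ has a greatest element $g$, and $C\setminus\{u\}$ has one, $g'$. If $g\ne u$ then $g\preceq g'$, and $g'$ would be greatest in $C$. So $g=u$, and likewise $g'=v$. These two are incomparable, or one of them would be greatest in $C$. Any path between them in $C$ satisfies (i).
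\end{proof}

\begin{lemma}\label{line}
If $u\not\preceq v$, there is a solid path $\Gamma(u,v)$, possibly a single node, which starts at a setting, avoids $K(v)$, and contains no outcome $\preceq u$. Its last node is a parent of every $u'$ with $K(u')=K(u)$.
\end{lemma}

\begin{proof}
Let $c$ be the first node of $K(u)\setminus K(v)$ in a topological order of the solid arrows. An outcome outside $K(v)$ has a parent outside $K(v)$, so we can walk back from $c$ to a setting without entering $K(v)$. By the choice of $c$, the earlier nodes of this path are outside $K(u)$. Thus $c$ is a setting or has a parent outside $K(u)$. So no node of the path is an outcome $\preceq u$, and \eqref{K} puts $c$ in $\pa(u')$.
\end{proof}

\bigskip

The upper bounds come from a classical simulation. It starts from the factorisation over connected components of Tian and Pearl \cite{TP}. The factors may depend on one another cyclically, so sampling them gives a random system of equations, which each node tries to solve as far as it can see.

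\begin{proof}[Proof of (a) and of the upper bound in (b)]
Order $O$ totally so that $v\dto u$ implies $v<u$; this is possible by Lemma \ref{alt}. In case (a), let the order respect the solid arrows too. Let $C_v$ be the connected component of $v$ in $\{w:w\le v\}$. All members of $C_v$ are $\preceq v$. Otherwise a path in $C_v$ from $v$, stopped at its first node $u\not\preceq v$, would give $v\dto u$ with $u<v$. Hence
$$J(v):=(C_v\setminus\{v\})\cup\pa(C_v)\subseteq K(v).$$
If $w\in C_v$, then $C_w\subseteq C_v$ and $J(w)\subseteq J(v)$.

Let $t_v=T_{C_v}/T_{C_v\setminus\{v\}}$ be the conditional law of $v$ given the rest of $C_v$, and take it uniform when the denominator vanishes. On setting $y=x$ it becomes, by (T1), a law $t_v(\,\cdot\mid x_{J(v)})$. (In case (b), $J(v)$ may contain $v$ itself.) Call $A\subseteq O$ \emph{lower} if $C_w\subseteq A$ for all $w\in A$. For such a set,
\begin{equation}\label{fact}
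T_A(x\mid x)=\prod_{w\in A}t_w(x_w\mid x_{J(w)}).
\end{equation}
Indeed, if $v$ is the last element of $A$, its component in $A$ is $C_v$. By (T2),
$$T_A=t_v\,T_{C_v\setminus\{v\}}\,T_{A\setminus C_v}=t_v\,T_{A\setminus\{v\}},$$
and $A\setminus\{v\}$ is again lower. The sets $O$ and $A_v=\{w\in O:w\preceq v\}$ are lower.

Fix $\gamma\in(0,1]$. For each outcome $w$ and each possible value $a$ of $x_{J(w)}$, independently, let the table entry $\phi_w(a)$ be blank with probability $1-\gamma$, and otherwise drawn from $t_w(\,\cdot\mid a)$. An assignment $\xi$ \emph{fits} at $w$ if $\phi_w(\xi_{J(w)})=\xi_w$.

By \eqref{K}, node $v$ sees the values on $K(v)\setminus A_v$. Its \emph{candidates} are the assignments $\xi$ on $K(v)$ which agree with these values and fit at every $w\in A_v$. It picks a candidate uniformly, independently of the other nodes, and outputs $\xi_v$. If there is none, it outputs anything. With the tables as shared randomness, this defines a behaviour $L\in\mathcal L$.

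Fix $x$ with $P(x)>0$, and let $F$ be the event that $x$ fits at every outcome. By \eqref{fact}, $\Pr(F)=\gamma^nP(x)$. Let $\nu_v$ be the number of candidates of $v$ when its parents take their values in $x$. On $F$, one of them is $x_{K(v)}$. If every $v$ picks that one, the output is $x$, by induction along the solid arrows. Two applications of Jensen's inequality give
\begin{equation}\label{jensen}
\frac{L(x)}{\gamma^nP(x)}\ \ge\ \E\Big[\prod_v\frac1{\nu_v}\Bigm|F\Big]\ \ge\ \exp\Big(-\sum_v\E[\log\nu_v\mid F]\Big)\ \ge\ \prod_v\frac1{\E[\nu_v\mid F]}.
\end{equation}
In case (a), take $\gamma=1$. Each $J(w)$ consists of settings and of outcomes before $w$, so $\nu_v=1$. Then $L\ge P$, and $L=P$ by normalisation.

In case (b), we count candidates by type. For $\xi$ on $K(v)$ agreeing with $x$ outside $A_v$, its \emph{type} is
$$\Delta=\{w\in A_v:\xi_{J(w)}\ne x_{J(w)}\}.$$
The set $B=A_v\setminus\Delta$ is lower, since $w'\in C_w$ implies $J(w')\subseteq J(w)$. Given $F$, the assignment $\xi$ can be a candidate only if $\xi_B=x_B$. The entries it consults at the nodes of $\Delta$ are independent of $F$. So by \eqref{fact} it is then a candidate with probability
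$$\gamma^{|\Delta|}\prod_{w\in\Delta}t_w(\xi_w\mid\xi_{J(w)})=\gamma^{|\Delta|}\,\frac{T_{A_v}(\xi\mid\xi)}{T_B(x\mid x)}.$$
Such a $\xi$ equals $x$ outside $\Delta$, and also on $\pa(B)$. It therefore equals $y(\xi)$, where $y(\xi)$ means $\xi$ with the coordinates in $\pa(B)$ overwritten by those of $x$. Thus the numerators, summed over such $\xi$ of type $\Delta$, come to at most
$$\sum_{\xi_\Delta}T_{B\cup\Delta}\big(x_B,\xi_\Delta\mid y(\xi)\big)=T_B(x\mid x),$$
where now $\xi_\Delta$ is unrestricted. To see the equality, sum out the nodes $w\in\Delta$ in reverse topological order of the solid arrows. When its turn comes, $w$ is not a parent of any remaining node of $\Delta$, and if $w\in\pa(B)$ its input value has been overwritten. By (T1) the dependence on the inputs does not involve $\xi_w$, so the sum just takes a marginal.

It follows that $\E[\nu_v\mid F]\le\sum_\Delta\gamma^{|\Delta|}\le(1+\gamma)^n$. With $\gamma=1/n$ this is at most $e$, and \eqref{jensen} gives $L\ge(en)^{-n}P$.
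\end{proof}

\bigskip

The lower bounds use one quantum ingredient, assembled from standard parts. Hidden nodes can forward values and qubits. So data can be sent along solid arrows, and $\sim$-neighbours can share Bell pairs. Write $[k]=\{1,\dots,k\}$.

\begin{lemma}\label{gadget}
For all $k$ and $\delta>0$ there are a random pair of questions $(p,q)$ with finite range, a finite set of answers, and maps $\pi_{p,q}$ from answers to $[k]$, with the following properties.
\begin{itemize}
\item[(i)] Let Alice and Bob be the ends of a $\sim$-path, given $p$ and $q$ respectively. There is a quantum procedure in which Alice obtains $i\in[k]$, and $\pi_{p,q}(\hat a)=i$ with certainty for every possible pair $(p,q)$. The \emph{corrected answer} $\hat a$ is a fixed function of $q$ and the outputs of Bob and the interior nodes.
\item[(ii)] For any function $\tau$ from Bob's questions to answers, let $\mu^\tau_p$ be the law of $\pi_{p,q}(\tau(q))$ given $p$. Its total variation distance from the uniform law on $[k]$ has expectation at most $\delta$.
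\end{itemize}
\end{lemma}

\begin{proof}
The Mermin--Peres square \cite{Mermin,Peres} is a $3\times3$ array of two-qubit Pauli observables. Those on a line (a row or a column) commute. Their product is the identity on five lines and minus the identity on the sixth. In the associated game \cite{CHTW}, Bob receives a uniform line and assigns signs to its cells with the prescribed product. Alice receives a uniform cell of that line and must give the same sign. With two Bell pairs they always win: Bob measures his observables, and Alice the transpose of hers. Classically they cannot always win, since no nine signs satisfy all six constraints.

Raz's parallel repetition theorem \cite{Raz} implies that, for a two-player game of classical value less than $1$, the best classical probability $\eta_r$ of winning all of $r$ simultaneous independent copies tends to $0$. Let $q$ be the $r$ lines and $p_0$ the $r$ cells. Code an answer by the first two signs on each line. Let $h:\{\pm1\}^r\to[k]$ be an independent uniformly random function, and put $p=(p_0,h)$. Define $\pi_{p,q}(a)$ by applying $h$ to the signs which $a$ gives to the cells $p_0$.

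Part (ii) is the usual hashing calculation \cite{ILL}. Let $\rho$ be the law, given $p_0$, of the signs which $\tau(q)$ gives to $p_0$. Alice could answer with the mode of $\rho$, so $\E\max_s\rho(s)\le\eta_r$. Given $p_0$, the variable $\mu_p^\tau(i)$ has mean $1/k$ and variance at most $\sum_s\rho(s)^2/k\le\max_s\rho(s)/k$. Hence $\E\sum_i|\mu_p^\tau(i)-1/k|\le\sqrt{k\eta_r}$, which is at most $\delta$ for large $r$.

For (i), use entanglement swapping \cite{ZZHE}. Neighbours on the path share $2r$ Bell pairs, and the interior nodes make Bell measurements and output the results. The ends are left with Bell pairs, up to a Pauli operator on Bob's side determined by those results. This only reverses the signs of some of his observables, preserving the product on each line. Undoing the reversals gives $\hat a$. The nodes measure disjoint systems, so the order of the measurements is immaterial, and the conclusion persists if the questions are selected using earlier results.
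\end{proof}

In the games below, a solid path is said to \emph{carry} a datum if the datum is a component of the setting at its start, and every later node must output a copy for the game to be won. A node on several such paths has one component for each. Nodes given no role have one-point alphabets.

\begin{proof}[Proof of (c)]
Take a path as in Lemma \ref{alt}(i), with interior $I$, and name its ends so that $v\notin\pa(u)$. Apply Lemma \ref{gadget} with $\delta=k^{-2}$, with $u$ as Alice and $v$ as Bob. Let $\Gamma(u,v)$ carry $p$ and let $\Gamma(v,u)$ carry $q$. By Lemma \ref{line}, neither meets $I\cup\{u,v\}$. The game is won if all copies are correct and $\pi_{p,q}(\hat a)=x_u$. The quantum procedure always wins.

Fix a strategy and suppose the copies are correct. The parents of $I\cup\{u\}$ lie in $K(u)$, which avoids $\Gamma(v,u)$ and, by \eqref{K}, does not contain $v$. So $x_u$ is a function of $p$. The parents of $I\cup\{v\}$ lie in $K(v)$, which avoids $\Gamma(u,v)$. So $\hat a=\tau_{x_u}(q)$ for some functions $\tau_1,\dots,\tau_k$. The winning probability is therefore at most
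$$\E\max_i\mu_p^{\tau_i}(i)\le\frac1k+k\delta=\frac2k,$$
and $k$ is arbitrary.
\end{proof}

Case (b) takes more work. The cycle may contain many dashed arrows, and classical nodes could use their swapping results to pass messages. I first find the shape of a minimal cycle, and then hide the questions from all nodes able to pass such messages.

\begin{proof}[Proof of the lower bound in (b)]
Lemma \ref{alt}(ii) holds. Among the cycles of $G^*$ with the fewest dashed arrows, choose a shortest. Let its dashed arrows, in order, be $v_j\dto u_j$, with $j$ taken modulo $m\ge1$. Removing them leaves solid segments $S_j$ running from $u_{j-1}$ to $v_j$. Minimality has two consequences.
\begin{itemize}
\item[(M1)] Every solid arrow between nodes of the cycle belongs to the cycle.
\item[(M2)] No solid path leads from $S_l$ to $S_j$ when $l\ne j$.
\end{itemize}
In each case, close up the offending arrow or path by following the cycle from its end to its start. In (M1) this gives a cycle with fewer dashed arrows, or a shorter one with no more. In (M2) it gives a closed walk with fewer than $m$ dashed arrows, and such a walk contains a cycle.

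Let $c$ be on the cycle, and suppose an arrow of the cycle leads from a node $a\not\preceq c$ to a node $b\preceq c$. By Lemma \ref{alt}(ii) it is solid. So $a\in\pa(b)\subseteq K(c)$, whence $a\to c$ by \eqref{K}, and $b=c$ by (M1). Thus the nodes of the cycle which are $\preceq c$ either fill the whole cycle, or form a single arc which begins at $c$ and is entered by a solid arrow.

The node $u_j$ is entered by a dashed arrow, so the whole cycle is $\preceq u_j$. In particular $K(u_1)=\dots=K(u_m)$. The node $v_j$ is followed by $u_j\not\preceq v_j$. So it is entered by a solid arrow, and no other node of the cycle is $\preceq v_j$. Hence $R_j=S_j\setminus\{v_j\}$ is non-empty and begins at $u_{j-1}$.

Choose a $\sim$-path witnessing $v_j\dto u_j$, and let $D_j$ be its set of nodes other than $u_j$. These are $\preceq v_j$, so $D_j$ meets the cycle only in $v_j$. The $D_j$ are disjoint: otherwise $D_j\cup D_l$ would be connected, and its greatest element would make $v_j$ and $v_l$ comparable. Moreover,
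\begin{equation}\label{sep}
\text{no solid path leads from $R_l$ to $D_j$ when $l\ne j$.}
\end{equation}
Such a path would start at a node $\not\preceq v_j$. Its last node $\not\preceq v_j$ would lie in $K(v_j)$, and so be a parent of $v_j$, contradicting (M2). Finally let $\Gamma_j=\Gamma(u_j,v_j)$. It ends at a parent of every $u_l$. It avoids the cycle and all the $D_l$, since their nodes are $\preceq u_j$.

Now I define the game. Fix $k$, $\delta$ and a large integer $M$. In a random \emph{instance} $\omega$ we draw, independently for each $j$, a question $p_j$ as in Lemma \ref{gadget}, and then $k$ independent questions $q_{j,1},\dots,q_{j,k}$ from the law of $q$ given $p=p_j$. The rules contain a fixed list of instances $\omega(z)$, for $z\in[M]^m$, to be chosen below.

The experimenter draws $z$ uniformly, and $\Gamma_j$ carries $z_j$. The nodes of $R_j$ output questions for Bob. The nodes of $D_j$ play Bob and the interior nodes. The game is won if all copies are correct, the nodes of each $R_j$ output a common value $q_j$, and there exist $i_1,\dots,i_m\in[k]$ such that, in the instance $\omega(z)$,
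\begin{equation}\label{win}
q_j=q_{j,i_{j-1}}\quad\text{and}\quad\pi_{p_j,q_j}(\hat a_j)=i_j\qquad\text{for all }j.
\end{equation}
In the quantum model, $u_j$ reads $z$ from its parents, plays Alice with question $p_j$, obtains $i_j$, and outputs $q_{j+1,i_j}$. The rest of $R_{j+1}$ passes this on to $v_{j+1}$. By Lemma \ref{gadget}(i) the game is always won.

Consider a classical strategy. Given $z$ and $q_1,\dots,q_m$, put the correct copies on the $\Gamma_j$ and the value $q_j$ on each $R_j$. Then compute the nodes of $D=\bigcup_jD_j$ by the strategy. By \eqref{sep}, we get $\hat a_j=\tau_j(q_j)$. The function $\tau_j$ depends only on $z$ and on $f_D$, by which I mean the functions $f_w$, $w\in D$, restricted to inputs with correct copies.

The parents of $w\in D_j$ lie in $K(v_j)$, which avoids $\Gamma_j$. So the restricted $f_w$ is a function of $(z_l)_{l\ne j}$ and of variables whose alphabets, like that of $w$, do not depend on $M$. There are therefore at most $\exp(CM^{m-1})$ possibilities for $f_D$, with $C$ independent of $M$. This is the ``number on the forehead'' arrangement of \cite{CFL}.

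Define maps $g_j:[k]\to[k]$ by
$$g_j(i)=\pi_{p_j,q_{j,i}}\big(\tau_j(q_{j,i})\big).$$
By \eqref{win}, winning at $z$ requires $g_m\circ\dots\circ g_1$ to have a fixed point. Fix $f_D$ and $z$, and draw $\omega(z)$ at random. The $g_j$ are independent, and given $p_j$ the values of $g_j$ are independent with law $\mu_{p_j}^{\tau_j}$. By Lemma \ref{gadget}(ii), the law of $(g_1,\dots,g_m)$ is within $mk\delta$, in total variation, of that of $m$ independent uniform maps.

For uniform maps, let $\theta_k$ be the probability of a fixed point. Fixed points correspond to tuples with $g_j(i_{j-1})=i_j$ for all $j$, and two distinct such tuples differ in every coordinate. So the $r$th factorial moment of their number is
$$\left(\frac{k(k-1)\cdots(k-r+1)}{k^r}\right)^m\longrightarrow1\qquad(k\to\infty).$$
The number is asymptotically Poisson with mean $1$, and $\theta_k\to1-1/e$. Choose $k$ and then $\delta$ so that $\theta_k+mk\delta\le1-1/e+\varepsilon/2$.

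Now draw the $M^m$ instances independently. For fixed $f_D$, Hoeffding's inequality shows that the fraction of $z$ having a fixed point exceeds $1-1/e+\varepsilon$ with probability at most $\exp(-\varepsilon^2M^m/2)$. For large $M$ this is less than $\exp(-CM^{m-1})$. Hence some list works against every $f_D$ at once, and we put that list in the rules. This completes the proof of Theorem \ref{main}.
\end{proof}

\bigskip

For rings the simulation can be made optimal. The factor $1-1/e$ is known to compare classical with no-signalling assistance in channel coding \cite{BF} and channel simulation \cite{OFB}, and the rounding argument below is of the same kind. There, tightness is shown with no-signalling boxes. Here Theorem \ref{main} attains the factor with entanglement.

\begin{proof}[Proof of Theorem \ref{ring}]
In $G_m$, the set $K(U_j)$ contains every observed node, and $K(V_j)=\{U_{j-1},V_j\}$. The dashed arrows are $V_j\dto U_j$, so case (b) gives the lower bound.

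For the upper bound, (T1) and (T2) give
$$P(z,u,v)=\prod_jT_j(u_j,v_j\mid z,u_{j-1}).$$
Under $T_j(\,\cdot\mid z,a)$, the law of $v_j$ does not depend on $z$, and the law of $u_j$ does not depend on $a$. Independently for each $j$ and $a$, draw $b_j(a)$ from the first of these laws. Then for each $z$ draw $g_j(z,a)$ so that the pair $(g_j(z,a),b_j(a))$ has law $T_j(\,\cdot\mid z,a)$.

Fix $z$. Call $(u,v)$ a \emph{solution} if $u_j=g_j(z,u_{j-1})$ and $v_j=b_j(u_{j-1})$ for all $j$. This has probability $P(z,u,v)$. Let $V_j$ use the table $b_j$. The $U_j$ all see $z$, so they can output the coordinates of a solution of largest weight $W$, with ties broken by a fixed rule. If there is no solution, they output anything.

Condition on the tables with $j\ge2$, and let $h$ be the composite of $g_2(z,\cdot),\dots,g_m(z,\cdot)$, applied in that order (the identity if $m=1$). There is at most one solution with $u_m=a$, and it exists exactly when $h(g_1(z,a))=a$. These events have probabilities summing to $1$, because the law of $g_1(z,a)$ does not depend on $a$. The existence and weight of this solution depend only on $(g_1(z,a),b_1(a))$, and so are independent for different $a$.

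Let $\sigma_a$ be the conditional probability that it exists and has weight above a level $s>0$. Since $\sum_a\sigma_a\le1$, the payoff exceeds $s$ with conditional probability at least
$$1-\prod_a(1-\sigma_a)\ \ge\ 1-e^{-\sum_a\sigma_a}\ \ge\ (1-1/e)\sum_a\sigma_a.$$
The mean of $\sum_a\sigma_a$ is $\sum_{u,v}P(z,u,v)\mathbf 1\{W(z,u,v)>s\}$. Integrating over $s$ and summing over $z$ gives $W(L)\ge(1-1/e)W(P)$.
\end{proof}

\bigskip

Now consider a whole experiment of $N$ trials, with fresh random settings in each. The null hypothesis is that every trial follows a classical strategy on $G$. The strategy may be selected using the entire past and any hidden randomness, but independently of the current settings.

\begin{corollary}
In cases (b) and (c), let $\theta$ be the classical bound for the game of Theorem \ref{main}. Under the null hypothesis, the number of wins is stochastically at most $\mathrm{Binomial}(N,\theta)$, while the ideal quantum experiment wins all $N$ trials. Conversely, in cases (a) and (b), every test of level $\alpha$ has power at most $\alpha\beta(G)^N$ against $N$ independent trials of a quantum behaviour.
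\end{corollary}

\begin{proof}
The first statement is the argument of \cite{BCHKP,Gill03}: given the past, each trial is won with probability at most $\theta$. For the second, note that each quantum $P$ admits $L\in\mathcal L$ with $L\ge P/\beta(G)$. Otherwise a hyperplane would strictly separate the polytope $\mathcal L$ from the set of vectors $\ge P/\beta(G)$. Its normal $W\ge0$ would contradict the definition of $\beta(G)$. Independent trials of $L$ satisfy the null hypothesis, and give each data set at least $\beta(G)^{-N}$ times its probability under $P$.
\end{proof}

So a DAG has a Bell test which withstands memory if and only if $G^*$ has a cycle. For the instrumental graph, the supremum over all designs of the exponential rate at which the level can decrease, at fixed power, is $\log_2\big(e/(e-1)\big)\approx0.66$ bits per trial. For Bell's graph it is infinite.

I do not know the best upper bound in case (b). It must grow at least exponentially in $n$: product games show that $k$ disjoint copies of the instrumental graph have Bell ratio at least $(e/(e-1))^k$. Nor does Theorem \ref{main} classify the non-linear inequalities which become available when the trials are assumed independent and identically distributed. The triangle without settings falls under (a), yet has such inequalities with quantum violations \cite{Fritz}. For that version of the problem, a cycle in $G^*$ is always sufficient for a classical--quantum gap. It is also necessary whenever some hidden node without parents is a direct cause of every outcome, since the classical model is then all of $\mathcal L$.

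\raggedright
\end{document}
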